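\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\coker{\operatorname{coker}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Cohomology of symmetric real varieties]
{Cohomology of symmetric real varieties\\ and\\ invariants of parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a finitely generated ideal in the ring of symmetric functions and let $V_n$ be its zero set in $\RR^n$. Basu and Riener conjectured that, for a fixed partition $\lambda$ and a fixed $i$, the multiplicity in $H^i(V_n)$ of the Specht module of shape $(n-|\lambda|,\lambda)$ is eventually a polynomial in $n$.

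We show that the conjecture holds for all ideals generated by polynomials in the first $d$ power sums if and only if $d\le 3$. For $d\le3$ the multiplicities are eventually constant. For $d=4$ they are, up to a bounded error, linear combinations of rational powers of $n$, and they can have order $\sqrt n$. For $d=6$ they can have order $\log n$. When $d$ is unrestricted, the conjecture fails for every $i$ and every $\lambda$, and no algorithm decides whether it holds for a given ideal.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $\Lambda=\RR[p_1,p_2,\dots]$ is the ring of symmetric functions, where $p_j$ is the $j$th power sum, and $I$ is a finitely generated ideal in $\Lambda$. For each $n$, the elements of $I$ are functions on $\RR^n$ and we denote their set of common zeros by $V_n$. The symmetric group $S_n$ acts on $V_n$ and hence on the rational cohomology $H^\bullet(V_n)$. We say that $I$ has \emph{level $d$} if it can be generated by polynomials in $p_1,\dots,p_d$. The degrees of these polynomials are not restricted, and an ideal of level $d$ also has level $d+1$.

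Now suppose $\lambda$ is a partition and $n\ge|\lambda|+\lambda_1$. Let $\lambda[n]$ be the partition $(n-|\lambda|,\lambda_1,\lambda_2,\dots)$ of $n$ and let $m_{i,\lambda}(n)$ be the multiplicity of the Specht module $S^{\lambda[n]}$ in $H^i(V_n)$. For example, $m_{0,\emptyset}(n)$ is the number of connected components of $V_n/S_n$.

Basu and Riener \cite{br:isotypic} have shown that these multiplicities are bounded by a polynomial in $n$. Unlike the multiplicities in a finitely generated FI-module \cite{cef}, they need not stabilize: if $I$ is generated by $p_4-2p_3+p_2$, then $V_n=\{0,1\}^n$ and $m_{0,\emptyset}(n)=n+1$. As a substitute for stability, they proposed the following statement in \cite{br:isotypic} and \cite{br:vandermonde}.
\begin{itemize}
\item[(1.1)] For all $I$, $i$, and $\lambda$, the function $m_{i,\lambda}(n)$ agrees with a polynomial for large $n$.
\end{itemize}
The evidence for (1.1) includes the example above and the theorem in \cite{br:vandermonde} that $m_{i,\lambda}(n)=0$ when the number of rows of $\lambda$ is large compared with $i$ and the degrees of the equations.

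In this paper we determine the levels in which (1.1) holds, and we find what takes its place in the first level where it fails.
\begin{itemize}
\item[(1.2)] In level $3$, every $m_{i,\lambda}(n)$ is constant for large $n$.
\item[(1.3)] In level $4$, every $m_{i,\lambda}(n)$ has the form $\sum_s c_sn^s+O(1)$, where the $c_s$ are real and $s$ runs over a finite set of rational numbers in $(0,1]$.
\item[(1.4)] There is an ideal of level $4$ with $m_{0,\emptyset}(n)\asymp\sqrt n$.
\item[(1.5)] For every $i$ and $\lambda$ there is an ideal with $m_{i,\lambda}(n)\asymp\log n$. For $i=0$ and $\lambda=\emptyset$ there is one of level $6$.
\item[(1.6)] For every $i$ and $\lambda$, no algorithm decides, from generators of $I$ with rational coefficients, whether $m_{i,\lambda}(n)$ is eventually a polynomial.
\end{itemize}
Here $f\asymp g$ means that $f/g$ lies between two positive constants for large $n$. Thus (1.1) is false, and it remains false if quasi-polynomials are allowed. By (1.5), statement (1.3) does not extend to level $6$. We do not know whether it extends to level $5$.

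Our method is to compute the invariants in $H^\bullet(V_n)$ of parabolic subgroups of $S_n$. As in the work of Borho and MacPherson \cite{bm} on Springer fibres, the invariants are the cohomology of an intermediate space, obtained by factoring one equivariant map and restricting to a closed subset of its target. In our case the map is $(p_1,\dots,p_d)$, whose fibres were described by Arnold \cite{arnold}, Givental \cite{givental}, and Kostov \cite{kostov}. For the full group $S_n$, this computation is due to Basu and Riener \cite{br:equivariant}.

Acevedo, Blekherman, Debus, and Riener \cite{abdr} have studied the images of power sum maps as $n$ grows. They showed that the limits need not be semialgebraic and, following an idea of Hatami and Norine \cite{hn}, they used integers encoded in the boundary to prove that certain inequalities are undecidable. The proof of (1.6) is in the same spirit.

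Section 2 contains the notation and the results we quote. In \S3 we compute the parabolic invariants and prove (1.2). Statements (1.3) and (1.4) are proved in \S4. Statements (1.5) and (1.6) are proved in \S5, which does not depend on \S3 or \S4.

\section{Preliminaries}

\subsection{}\label{2.1}
Cohomology always has rational coefficients. All the spaces we use are semialgebraic, so their singular cohomology agrees with their sheaf cohomology. We include $0$ in $\NN$.

Fix $d\ge2$. For any $N$, we write $\pi$ for the map $(p_1,\dots,p_d)\colon\RR^N\to\RR^d$. It is proper because $p_2$ is proper. If $Z$ is a closed, semialgebraic subset of $\RR^d$, set
\[
V_n=\{\,x\in\RR^n\mid \pi(x)\in Z\,\}
\]
and define $m_{i,\lambda}(n)$ as in \S1. The sequences $(V_n)$ that come from ideals of level $d$ are those for which $Z$ is a real algebraic set. We prove (1.2) and (1.3) for every closed, semialgebraic $Z$.

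\subsection{}\label{2.2}
If $\nu$ is a partition and $n\ge|\nu|$, let $W_\nu$ be the parabolic subgroup $S_{\nu_1}\times S_{\nu_2}\times\dots\times S_{n-|\nu|}$ of $S_n$, and set
\[
b_{i,\nu}(n)=\dim H^i(V_n)^{W_\nu}.
\]
Expanding the Jacobi--Trudi determinant \cite[I.3]{macdonald} along its first row gives $s_{\lambda[n]}=\sum_{|\nu|\le|\lambda|}a_{\lambda\nu}h_{n-|\nu|}h_\nu$, with integers $a_{\lambda\nu}$ that do not depend on $n$. By Frobenius reciprocity,
\begin{equation}\label{eq:jt}
m_{i,\lambda}(n)=\sum_{|\nu|\le|\lambda|}a_{\lambda\nu}\,b_{i,\nu}(n).
\end{equation}

\begin{lemma}\label{lem:kostka}
Suppose $\alpha$ in $\NN^l$ has at least $|\lambda|$ nonzero entries and $|\alpha|\le n$. Let $K$ be the multiplicity of $S^{\lambda[n]}$ in the permutation module on the cosets of $S_{n-|\alpha|}\times S_{\alpha_1}\times\dots\times S_{\alpha_l}$. Then $K\le l^{|\lambda|}$. For $n\ge|\alpha|+|\lambda|$, the number $K$ is positive and independent of $n$.
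\end{lemma}

\begin{proof}
By Young's rule, $K$ counts the semistandard tableaux of shape $\lambda[n]$ with $n-|\alpha|$ entries $0$ and $\alpha_j$ entries $j$. Such a tableau is determined by its rows below the first. These form a semistandard tableau of shape $\lambda$ in the letters $1,\dots,l$ with at most $\alpha_j$ entries $j$. If $n-|\alpha|\ge\lambda_1$, then every such tableau of shape $\lambda$ occurs. There is at least one, since we may use $|\lambda|$ different letters.
\end{proof}

\subsection{}\label{2.3}
We use the following facts from \cite[Chapters 2 and 9]{bcr}. Projections of semialgebraic sets are semialgebraic. Semialgebraic sets have cylindrical decompositions, and a semialgebraic function of one variable has a Puiseux expansion at infinity.

Finally, we need Hardt's theorem: given finitely many semialgebraic subsets of $T\times\RR^e$, the semialgebraic set $T$ has a finite semialgebraic partition such that, over each part, these subsets are simultaneously homeomorphic to products, compatibly with the projection to $T$. In particular, the Betti numbers in a semialgebraic family are bounded, and in a family indexed by a real number $N$ they are constant for large $N$.

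\subsection{}\label{2.4}
Let $C_N=\{\,x\in\RR^N\mid x_1\le\dots\le x_N\,\}$ and let $\Pi^d_N=\pi(C_N)=\pi(\RR^N)$. The next result is due to Arnold, Givental, and Kostov \cite{arnold,givental,kostov}; see also \cite{br:equivariant}.

\begin{theorem}\label{thm:agk}
If $2\le d\le N$, then every fibre of $\pi\colon C_N\to\Pi_N^d$ is contractible.
\end{theorem}

\subsection{}\label{2.5}
Suppose $N\ge4$. Write $a^{[k]}$ for a string of $k$ coordinates equal to $a$, and consider the following faces of $C_N$:
\begin{alignat*}{2}
E_k&=\{\,(a^{[N-k]},c^{[k]})\mid a\le c\,\}&&\qquad(1\le k\le N-1),\\
F_k&=\{\,(a^{[N-k-1]},b,c^{[k]})\mid a\le b\le c\,\}&&\qquad(1\le k\le N-2),\\
F&=\{\,(a,b^{[N-2]},c)\mid a\le b\le c\,\}.&&
\end{alignat*}
For $x$ in $\RR^N$ with mean $\bar x$, set $u=\sum(x_j-\bar x)^2$ and $v=\sum(x_j-\bar x)^3$. Then
\begin{equation}\label{eq:uv}
u=p_2-\frac{p_1^2}N\qquad\text{and}\qquad v=p_3-\frac{3p_1p_2}N+\frac{2p_1^3}{N^2}.
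\end{equation}
If $x$ is not a constant vector, define $\sigma(x)=v/u^{3/2}$. This does not change when an increasing affine function is applied to all the coordinates. On $E_k$ it takes the value
\[
\sigma_k=\frac{N-2k}{\sqrt{Nk(N-k)}}.
\]
We have $\sigma_1>\dots>\sigma_{N-1}$ and $\sigma_k\le k^{-1/2}$.

The next lemma is a special case of the description of the boundary of $\Pi_N^d$ in \cite{arnold,kostov}. We give a direct proof in the form needed below.

\begin{lemma}\label{lem:extrema}
\textup{(a)} If $x$ in $F_k$ has three distinct coordinates, then $\sigma_{k+1}<\sigma(x)<\sigma_k$.

\textup{(b)} Let $R$ be a nonempty fibre of $(p_1,p_2,p_3)$ on $C_N$. The minimum of $p_4$ on $R$ is attained at a point of some $F_k$, and the maximum is attained at a point of $F$.
\end{lemma}

\begin{proof}
Where $a<b<c$, the functions $p_1,p_2,p_3$ are local coordinates on $F_k$, because their Jacobian is a nonzero multiple of a Vandermonde determinant. So $d\sigma\ne0$ there. By affine invariance we may take $a=0$ and $c=1$, and then $d\sigma/db\ne0$ for $0<b<1$. The values at $b=0$ and $b=1$ are $\sigma_k$ and $\sigma_{k+1}$. This proves (a).

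Suppose $p_4$ attains its minimum or maximum on $R$ at $x$. By symmetry, the same is true on the whole fibre $R'$ of $(p_1,p_2,p_3)$ in $\RR^N$.

Assume first that $x$ has at least three distinct coordinates. Then $R'$ is smooth at $x$. Lagrange multipliers give a monic quartic $f$ such that $f'(x_j)=0$ for all $j$, and $p_4$ differs from $\sum_jf(x_j)$ by a constant on $R'$. Thus $x$ has exactly three distinct coordinates, and $f''$ is negative at the middle one and positive at the other two. If $x_j=x_l$ with $j\ne l$, then the difference of the $j$th and $l$th basis vectors is tangent to $R'$. The second derivative of $p_4$ along a curve in $R'$ with this tangent vector is $2f''(x_j)$. Therefore, at a minimum the middle value occurs only once, so $x$ is in some $F_k$. At a maximum each outer value occurs only once, so $x$ is in $F$.

Now assume that all the coordinates of $x$ lie in a set $\{a,c\}$. Then $x$ is in some $F_k$, which proves the assertion about the minimum. For $x'$ in $R$ we have
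\[
p_4(x')-p_4(x)=\sum_j(x_j'-a)^2(x_j'-c)^2\ge0.
\]
So if $x$ is a maximum, then $p_4$ is constant on $R$, and we only need to see that $R$ meets $F$. This is clear if $x$ is constant. Otherwise $\sigma_{N-1}\le\sigma(x)\le\sigma_1$. The nonconstant vectors in $F$ form a connected set that meets $E_1$ and $E_{N-1}$, so one of them has the same value of $\sigma$ as $x$. An increasing affine function carries this vector into $R$.
\end{proof}

\section{Parabolic Invariants}

\subsection{}\label{3.1}
Fix $Z$ and a partition $\nu$. Let $C_\nu=C_{\nu_1}\times C_{\nu_2}\times\cdots$, a subset of $\RR^{|\nu|}$. For a subset $X$ of $\RR^d$ define
\[
Y(X)=\{\,(x,y)\in C_\nu\times X\mid \pi(x)+y\in Z\,\}.
\]
This construction preserves unions, intersections, closed subsets, and semialgebraic families. When $\nu=\emptyset$ we have $Y(X)=Z\cap X$.

\begin{theorem}\label{thm:inv}
If $N=n-|\nu|\ge d$, then $H^\bullet(V_n)^{W_\nu}\cong H^\bullet(Y(\Pi^d_N))$.
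\end{theorem}

\begin{proof}
Sorting the coordinates within each block identifies $\RR^n/W_\nu$ with $C_\nu\times C_N$. So $\pi\colon\RR^n\to\RR^d$ factors as
\[
\RR^n\xrightarrow{\ \eta\ }C_\nu\times C_N\xrightarrow{\ \xi\ }C_\nu\times\Pi^d_N\longrightarrow\RR^d,
\]
where $\eta$ is the orbit map, $\xi(x,x')=(x,\pi(x'))$, and the last map sends $(x,y)$ to $\pi(x)+y$. Restricting to the preimages of $Z$ we obtain maps
\[
V_n\xrightarrow{\ \eta_0\ }V_n/W_\nu\xrightarrow{\ \xi_0\ }Y(\Pi_N^d).
\]
Since $W_\nu$ is finite, $\eta_0^*$ is an isomorphism onto the $W_\nu$-invariants. The map $\xi_0$ is proper and surjective, and its fibres are contractible by Theorem \ref{thm:agk}. By proper base change $R(\xi_0)_*\QQ=\QQ$, so $\xi_0^*$ is an isomorphism.
\end{proof}

Notice that $Y(\Pi_N^d)$ lies in $\RR^{|\nu|+d}$, a space that does not depend on $n$.

\subsection{}\label{3.2}
We can now prove (1.2).

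\begin{theorem}\label{thm:three}
If $Z$ is a closed, semialgebraic subset of $\RR^3$, then $m_{i,\lambda}(n)$ is constant for large $n$, for all $i$ and $\lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:extrema}(b), for $N\ge4$ we have $\Pi_N^3=\pi(F)$. That is,
\[
\Pi^3_N=\{\,(a^j+(N-2)b^j+c^j)_{j=1,2,3}\mid a\le b\le c\,\}.
\]
The right side is defined for real $N$ and is a semialgebraic family. By \S\ref{2.3}, the Betti numbers of $Y(\Pi_N^3)$ are constant for large $N$. The result follows from Theorem \ref{thm:inv} and (\ref{eq:jt}).
\end{proof}

\section{Level Four}

\subsection{}\label{4.1}
In this section $d=4$. We cut $\Pi_N^4$ into a chain of $N-2$ pieces, all of which belong to one semialgebraic family.

Suppose $N\ge4$ and $k$ are real numbers with $1\le k\le N-2$. Let $P_{N,k}$ be the set of $y$ in $\RR^4$ for which there are $a\le b\le c$ and $a'\le b'\le c'$ with
\begin{equation}\label{eq:slab}
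\begin{aligned}
(N-k-1)a^j+b^j+kc^j&=y_j=a'^j+(N-2)b'^j+c'^j\qquad(j=1,2,3),\\
(N-k-1)a^4+b^4+kc^4&\le y_4\le a'^4+(N-2)b'^4+c'^4.
\end{aligned}
\end{equation}
For $1\le k\le N-1$, define $Q_{N,k}$ in the same way, with the additional condition $b=a$. Finally, set $\Gamma_N=\{\,(Na,Na^2,Na^3,Na^4)\mid a\in\RR\,\}$. These are semialgebraic families. Their members are closed, because $y_2$ bounds the auxiliary variables. Taking $b=a$ and $b=c$ we see that
\[
\Gamma_N\subseteq Q_{N,k}\subseteq P_{N,k}\qquad\text{and}\qquad\Gamma_N\subseteq Q_{N,k+1}\subseteq P_{N,k}.
\]

\begin{lemma}\label{lem:chain}
Suppose $N\ge4$ is an integer. Then $\Pi_N^4=P_{N,1}\cup P_{N,2}\cup\dots\cup P_{N,N-2}$. For integers $k<l$, the intersection $P_{N,k}\cap P_{N,l}$ is $Q_{N,l}$ if $l=k+1$, and is $\Gamma_N$ otherwise.
\end{lemma}

\begin{proof}
The nonempty fibres of $(p_1,p_2,p_3)$ on $C_N$ are connected by Theorem \ref{thm:agk}, so $p_4$ maps each of them onto an interval. The first assertion now follows from Lemma \ref{lem:extrema}(b).

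Suppose $y$ is in $P_{N,k}\cap P_{N,l}$. By (\ref{eq:uv}), $y$ determines $u$ and $v$. If $u=0$, then the vectors occurring in (\ref{eq:slab}) are constant and $y$ is in $\Gamma_N$. Otherwise, by Lemma \ref{lem:extrema}(a), the number $\sigma=v/u^{3/2}$ lies in both $[\sigma_{k+1},\sigma_k]$ and $[\sigma_{l+1},\sigma_l]$. Hence $l=k+1$ and $\sigma=\sigma_l$. By the same lemma, a vector in $F_l$ with $\sigma=\sigma_l$ lies in $E_l$. So $y$ is in $Q_{N,l}$. The reverse inclusions were noted above.
\end{proof}

We also need a fact from linear algebra.

\begin{lemma}\label{lem:pencil}
Suppose $\alpha,\beta\colon A\to B$ are linear maps of finite-dimensional $\QQ$-vector spaces. There is a constant $c$ such that the map
\[
A^L\to B^{L-1},\qquad(a_k)_{1\le k\le L}\mapsto(\beta a_k-\alpha a_{k+1})_{1\le k<L},
\]
has rank $cL+O(1)$.
\end{lemma}

\begin{proof}
The transpose is the restriction to homogeneous polynomials of degree $L-2$ of the map
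\[
z_0\beta^*-z_1\alpha^*\colon B^*[z_0,z_1]\to A^*[z_0,z_1].
\]
The image of this map is a finitely generated, graded $\QQ[z_0,z_1]$-module. Its Hilbert function is therefore eventually a polynomial of degree at most one.
\end{proof}

\subsection{}\label{4.2}
In this subsection we prove (1.3).

\begin{theorem}\label{thm:four}
Suppose $Z$ is a closed, semialgebraic subset of $\RR^4$. For all $i$ and $\lambda$ there are a finite subset $\Sigma$ of $\QQ\cap(0,1]$ and real numbers $c_s$ such that
\[
m_{i,\lambda}(n)=\sum_{s\in\Sigma}c_sn^s+O(1).
\]
\end{theorem}

\begin{proof}
Call a function of this form \emph{admissible}. Linear combinations and translates of admissible functions are admissible. So by (\ref{eq:jt}) and Theorem \ref{thm:inv}, it is enough to show for each $\nu$ that the Betti numbers of $Y(\Pi^4_N)$ are admissible functions of $N$. The Betti numbers of $Y(\Gamma_N)$ are bounded, so we may use cohomology relative to $Y(\Gamma_N)$ instead.

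For real $N$ and $k$, set
\[
A^i_{N,k}=H^i(Y(P_{N,k}),Y(\Gamma_N))\quad\text{and}\quad B^i_{N,k}=H^i(Y(Q_{N,k}),Y(\Gamma_N)).
\]
By \S\ref{2.3}, the dimensions of these spaces are bounded. There are restriction maps $\alpha\colon A^i_{N,k}\to B^i_{N,k}$ and $\beta\colon A^i_{N,k}\to B^i_{N,k+1}$.

Suppose $N$ is an integer. By Lemma \ref{lem:chain}, the closed sets $Y(P_{N,k})$, for integers $k$, cover $Y(\Pi_N^4)$. Outside $Y(\Gamma_N)$, only consecutive members of this cover meet. Thus there is a Mayer--Vietoris sequence
\[
\cdots\to H^i(Y(\Pi_N^4),Y(\Gamma_N))\to\bigoplus_{k=1}^{N-2}A^i_{N,k}\xrightarrow{\ \partial^i\ }\bigoplus_{k=2}^{N-2}B^i_{N,k}\to\cdots,
\]
in which the component of $\partial^i((a_k))$ in $B^i_{N,k+1}$ is $\beta a_k-\alpha a_{k+1}$. It is enough to show that $\dim\ker\partial^i$ and $\dim\coker\partial^i$ are admissible for every $i$.

Apply Hardt's theorem to the four families $Y(P_{N,k})$, $Y(Q_{N,k})$, $Y(Q_{N,k+1})$, and $Y(\Gamma_N)$, and refine the resulting partition to a cylindrical decomposition. We obtain a number $N_0$ and continuous, semialgebraic functions
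\[
1=\phi_0(N)<\phi_1(N)<\dots<\phi_r(N)=N-2\qquad(N>N_0)
\]
such that the four families are simultaneously trivial over each band
\[
T_j=\{\,(N,k)\in\RR^2\mid N>N_0,\ \phi_{j-1}(N)<k<\phi_j(N)\,\}.
\]
Set $w_j=\phi_j-\phi_{j-1}$. After increasing $N_0$ we may assume, for each $j$, that either $w_j\le1$ everywhere or $w_j>1$ everywhere. Call $T_j$ \emph{wide} in the second case.

Suppose $T_j$ is wide. The spaces $A^i_{N,k}$, $B^i_{N,k}$, and $B^i_{N,k+1}$ are the stalks of local systems $\mathcal A$, $\mathcal B$, and $\mathcal B'$ on $T_j$, namely the higher direct images for the three families of pairs. The maps $\alpha$ and $\beta$ are morphisms of local systems. Since $T_j$ is contractible, the local systems are constant. Let $A$, $B$, and $B'$ be their spaces of global sections.

The set of points $(N,k)$ such that both $(N,k)$ and $(N,k+1)$ are in $T_j$ is nonempty and connected. On this set, $\mathcal B'$ is the pullback of $\mathcal B$ by the translation $k\mapsto k+1$. Hence the identifications of the stalk of $\mathcal B'$ at $(N,k)$ with the stalk of $\mathcal B$ at $(N,k+1)$ are all given by a single isomorphism $B'\cong B$. Therefore, the block of $\partial^i$ that involves only the integers $k$ with $(N,k)$ in $T_j$ is the map in Lemma \ref{lem:pencil}, for a pair of maps $\alpha,\beta\colon A\to B$ independent of $N$, with $L=w_j(N)+O(1)$.

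After a bounded number of rows and columns are deleted, $\partial^i$ becomes the direct sum of these blocks, one for each wide band. It follows that $\dim\ker\partial^i$ and $\dim\coker\partial^i$ both have the form $\sum_jc_jw_j(N)+O(1)$ with constants $c_j$. Finally, $w_j$ is semialgebraic and $0<w_j(N)<N$, so its Puiseux expansion shows that it is admissible. This proves the theorem.
\end{proof}

\subsection{}\label{4.3}
Fractional exponents do occur in Theorem \ref{thm:four}. Set
\[
t=p_1-1\qquad\text{and}\qquad M=100(t^2+1),
\]
and let $I$ be the ideal generated by the three elements
\[
M(p_2-t)-1,\qquad M^2(p_3-t)-1,\qquad M^3(p_4-t)-1.
\]
The corresponding subset $Z$ of $\RR^4$ is the curve $y_j=t+M^{1-j}$, and the coordinate $t$ is a homeomorphism from $Z$ to $\RR$.

\begin{theorem}\label{thm:sqrt}
For this ideal, $m_{0,\emptyset}(n)\asymp\sqrt n$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:inv}, $m_{0,\emptyset}(n)$ is the number of components of $Z\cap\Pi_n^4$. Suppose $x$ is in $V_n$. For every polynomial $f$ of degree at most $4$ we have
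\begin{equation}\label{eq:moments}
\sum_{j=1}^nf(x_j)=t\,f(1)+M\,f(1/M)+(n-t-M)\,f(0),
\end{equation}
since this is true for the monomials. Taking $f=z^2(z-1/M)^2$ gives $t\ge0$. Taking $f=(z-1)^2(z-1/M)^2$ gives $t+M\le n$. In particular,
\begin{equation}\label{eq:range}
0\le t\le\sqrt n.
\end{equation}

We first prove the lower bound. Taking $f=z^2(z-1)^2$ in (\ref{eq:moments}) gives
\[
\sum_jx_j^2(x_j-1)^2=\frac1M\Bigl(1-\frac1M\Bigr)^2<\frac1{100}.
\]
Let $\epsilon_j$ be an element of $\{0,1\}$ closest to $x_j$ and set $\delta_j=|x_j-\epsilon_j|$. The other element of $\{0,1\}$ is at distance at least $1/2$ from $x_j$. So $\sum\delta_j^2<1/25$, and each $\delta_j$ is less than $1/5$.

Now take $f=3z^2-2z^3$. Then $|f(x_j)-\epsilon_j|\le3\delta_j^2+2\delta_j^3\le4\delta_j^2$ and $0<Mf(1/M)<3/100$. By (\ref{eq:moments}),
\[
\Bigl|\,t-\sum_j\epsilon_j\Bigr|<\frac4{25}+\frac3{100}<\frac12.
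\]
Thus $t$ is never half an odd integer on $Z\cap\Pi_n^4$. On the other hand, if $t$ is in $\NN$ and $t+M\le n$, then the vector $(0^{[n-t-M]},(1/M)^{[M]},1^{[t]})$ is in $V_n$. Different integers $t$ give different components, and so $m_{0,\emptyset}(n)\ge\sqrt n/10-O(1)$.

For the upper bound we count the pieces $P_{n,k}$ that meet $Z$. On the part of $Z$ where $t\ge0$, the function $y_3/y_2$ is continuous and positive, and it tends to $1$ as $t\to\infty$. So it is bounded below there by a constant $\kappa>0$.

Suppose $y$ is in $Z\cap P_{n,k}$, where $k$ is an integer. By (\ref{eq:range}), both $y_1$ and $y_2$ lie in $(0,\sqrt n+1]$. For $n$ larger than a fixed bound, (\ref{eq:uv}) gives
\[
u\le y_2\qquad\text{and}\qquad v\ge\Bigl(\kappa-\frac{3y_1}n\Bigr)y_2\ge\frac\kappa2\,y_2.
\]
By Lemma \ref{lem:extrema}(a) we also have $v\le\sigma_ku^{3/2}\le k^{-1/2}y_2^{3/2}$. Therefore
\[
k\le4\kappa^{-2}y_2\le4\kappa^{-2}(\sqrt n+1).
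\]
By \S\ref{2.3}, the number of components of $Z\cap P_{n,k}$ is bounded independently of $n$ and $k$. It now follows from Lemma \ref{lem:chain} that $m_{0,\emptyset}(n)=O(\sqrt n)$.
\end{proof}

This proves (1.4). Together with Theorem \ref{thm:three}, it shows that (1.1) holds for all ideals of level $d$ if and only if $d\le3$.

\section{Diophantine Equations}

\subsection{}\label{5.1}
We start with an example. Let $I$ be generated by
\[
p_6-2p_4+p_2\qquad\text{and}\qquad(p_2+p_1)^2-2(p_2-p_1)^2-4.
\]
The first generator is $\sum x_j^2(x_j^2-1)^2$, so it vanishes exactly on $\{0,1,-1\}^n$. On a vector with $a$ coordinates $1$, $b$ coordinates $-1$, and the rest $0$, the second generator is $4(a^2-2b^2-1)$. Thus $m_{0,\emptyset}(n)$ is the number of solutions in $\NN^2$ of $a^2-2b^2=1$ with $a+b\le n$. The solutions are given by $a+b\sqrt2=(3+2\sqrt2)^e$ for $e$ in $\NN$, and so
\[
m_{0,\emptyset}(n)=\frac{\log n}{\log(3+2\sqrt2)}+O(1).
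\]
This proves the second assertion in (1.5).

\subsection{}\label{5.2}
Next we generalize the example. Fix positive integers $r$ and $l$, and identify $\CC^l$ with the space of monic polynomials of degree $l$. Suppose $D\subseteq\CC^r$ and $X\subseteq\CC^l$ are Zariski closed and defined over $\QQ$. Assume that $X(\RR)$ is compact and that every polynomial in $X(\RR)$ has $l$ distinct real roots, all larger than $r$. For $t$ in $\NN^r$ write $|t|=t_1+\dots+t_r$, and set
\[
D_n=\{\,t\in D\cap\NN^r\mid |t|+l\le n\,\}.
\]

\begin{proposition}\label{prop:univ}
There is a finitely generated ideal $I$ such that, for every $n$, there is an $S_n$-equivariant homeomorphism
\[
V_n\cong\coprod_{t\in D_n}X(\RR)\times S_n/\bigl(S_{n-|t|-l}\times S_{t_1}\times\dots\times S_{t_r}\times S_1^{\,l}\bigr),
\]
where $S_n$ acts trivially on $X(\RR)$. Generators of $I$ with rational coefficients can be computed from equations for $D$ and $X$.
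\end{proposition}

\begin{proof}
Set $g=z(z-1)\cdots(z-r)$ and $d=\max\{\,l(r+1),\,2(r+l+1)\,\}$. For $t$ in $\CC^r$ and $q$ in $\CC^l$ with roots $\zeta_1,\dots,\zeta_l$, let $\mu_{t,q}$ be the complex measure $\sum_{a=1}^rt_a\delta_a+\sum_{b=1}^l\delta_{\zeta_b}$, where $\delta_z$ is the point mass at $z$. Define a morphism
\[
\Phi\colon\CC^r\times\CC^l\to\CC^d\qquad\text{by}\qquad\Phi(t,q)=\Bigl(\int z^j\,d\mu_{t,q}\Bigr)_{1\le j\le d}.
\]
It is defined over $\QQ$.

The map $\Phi$ is proper. Indeed, for $1\le k\le l$ the sum $\sum_bg(\zeta_b)^k$ is a linear function of $\Phi(t,q)$. So if $\Phi(t,q)$ is bounded, then the $g(\zeta_b)$ are bounded, hence the $\zeta_b$ are bounded, and hence so is $t$. It follows that the constructible set $\Phi(D\times X)$ is Zariski closed. Equations for it over $\QQ$ can be computed by elimination. Let $I$ be the ideal generated by the values of these equations at $(p_1,\dots,p_d)$.

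If $t$ is in $D_n$ and $q$ is in $X(\RR)$, then every permutation of
\begin{equation}\label{eq:points}
(0^{[n-|t|-l]},1^{[t_1]},\dots,r^{[t_r]},\zeta_1,\dots,\zeta_l)
\end{equation}
is in $V_n$. We show that there are no other points. We use twice the fact that a complex measure supported on at most $d$ points of $\CC\setminus\{0\}$ is zero if its moments of orders $1,\dots,d$ vanish.

Suppose $x$ is in $V_n$, and write $\pi(x)=\Phi(t,q)$ with $(t,q)$ in $D\times X$. Since $\pi(x)$ is real and $r+2l\le d$, the measures $\mu_{t,q}$ and $\mu_{\bar t,\bar q}$ agree outside $0$. So the nonreal roots of $q$ and $\bar q$ coincide, with multiplicities, and thus $q$ is in $X(\RR)$.

The polynomial $g^2q^2$ has degree at most $d$ and no constant term, and it vanishes on the support of $\mu_{t,q}$. Therefore $\sum_jg(x_j)^2q(x_j)^2=0$, and every $x_j$ is a root of $gq$. It follows that $\sum_j\delta_{x_j}$ and $\mu_{t,q}$ agree outside $0$. Hence $t$ is in $D_n$ and $x$ is a permutation of (\ref{eq:points}).

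The roots of $q$, listed in increasing order, are continuous functions on $X(\RR)$. So (\ref{eq:points}) defines an equivariant, continuous bijection from the compact space in the statement to $V_n$. This proves the proposition.
\end{proof}

\subsection{}\label{5.3}
We can now complete the proof of (1.5) and prove (1.6).

\begin{theorem}\label{thm:dioph}
Fix $i\ge0$ and a partition $\lambda$.

\textup{(a)} There is a finitely generated ideal with $m_{i,\lambda}(n)\asymp\log n$.

\textup{(b)} There is no algorithm that decides, from finitely many generators of $I$ in $\QQ[p_1,p_2,\dots]$, whether $m_{i,\lambda}(n)$ is eventually a polynomial. The same is true for quasi-polynomials.
\end{theorem}

\begin{proof}
Set $l=\max\{i+1,|\lambda|\}$. Given $r$, choose $X$ so that $X(\RR)$ is a round $i$-sphere of small rational radius, centred at the polynomial $\prod_{b=1}^l(z-r-b)$. Then $X$ satisfies the assumptions in \S\ref{5.2}. By Proposition \ref{prop:univ}, for every $D$ there is an ideal with
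\begin{equation}\label{eq:count}
m_{i,\lambda}(n)=\dim H^i(X(\RR))\cdot\sum_{t\in D_n}K_t(n),
\end{equation}
where $K_t(n)$ is the multiplicity in Lemma \ref{lem:kostka} for $\alpha=(t_1,\dots,t_r,1^{[l]})$. The first factor is $2$ if $i=0$ and is $1$ otherwise. By the lemma, $K_t(n)\le(r+l)^{|\lambda|}$, and $K_t(n)$ is positive and independent of $n$ for $n\ge|t|+l+|\lambda|$.

To prove (a), take $r=2$ and let $D$ be the conic $t_1^2-2t_2^2=1$. Then (\ref{eq:count}) lies between $\#D_{n-|\lambda|}$ and a constant multiple of $\#D_n$. We saw in \S\ref{5.1} that both have order $\log n$.

To prove (b), suppose $f(t_1,\dots,t_{r-2})$ is a polynomial with integer coefficients. Let $D$ be defined by the two equations
\[
f(t_1,\dots,t_{r-2})=0\qquad\text{and}\qquad t_1+\dots+t_r=(t_1+\dots+t_{r-1})^2.
\]
If $f$ has no zero in $\NN^{r-2}$, then $m_{i,\lambda}(n)=0$ for all $n$.

If $f$ has such a zero, then $t_{r-1}$ can be chosen arbitrarily in $\NN$, and the second equation determines $t_r$ in $\NN$. So $D\cap\NN^r$ is infinite and $m_{i,\lambda}(n)$ is unbounded. Moreover, $|t|$ is a square for every $t$ in $D\cap\NN^r$. By (\ref{eq:count}), for each large integer $e$ the function $m_{i,\lambda}(n)$ is constant on the interval
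\[
e^2+l+|\lambda|\le n<(e+1)^2.
\]
A quasi-polynomial that is constant on arbitrarily long intervals is constant. So in this case $m_{i,\lambda}(n)$ is not eventually a quasi-polynomial.

Thus an algorithm as in (b) would decide whether $f$ has a zero in $\NN^{r-2}$. By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{matiyasevich}, there is no such algorithm.
\end{proof}

\end{document}
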